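\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Tunnel numbers of satellite handlebody-knots and their companions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the patterns for which a satellite knot or handlebody-knot always has tunnel number at least that of its companion. They are the patterns which meet every non-separating sphere in $S^1\times S^2$, and they include all patterns of non-zero winding number. For an arbitrary pattern, the tunnel number of a satellite knot is at least half that of its companion.
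\end{abstract}

\maketitle

\section{Introduction}

One expects a knot with few unknotting tunnels to be built from pieces with few unknotting tunnels. For tunnel number one this is well understood. Such knots are prime by work of Norwood (\cite{N}) and Scharlemann (\cite{Sch}), and Morimoto--Sakuma showed that the companion of such a knot is a torus knot (\cite{MS}, cf. \cite{Eu}). Eudave-Mu\~noz and Ozawa described the irreducible genus two handlebody-knots of tunnel number one which have a 2-decomposing sphere (\cite{EO}). The knot which splits off is a $(1,1)$-knot or a 2-bridge knot, so it again has tunnel number one. Taylor--Tomova bounded the tunnel number of a genus two spatial graph from below by counting its factors (\cite{TT}).

Higher tunnel numbers behave less simply. Morimoto found that the tunnel number $t$ can be subadditive under connected sum (\cite{Mo}), and Kobayashi showed that the loss can be arbitrarily large (\cite{K}). Scharlemann--Schultens proved that at least two fifths of the total survives for two prime knots (\cite{SS}), and Schirmer proved that $t(K_1\# K_2)\ge\max\{t(K_1),t(K_2)\}$ (\cite{S2}). Li extended this by showing that the tunnel number of a satellite knot is at least that of its pattern knot (\cite{L2}).

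Less is known about the companion. The corresponding inequality holds for connected sums by Schirmer's theorem, and Wang--Zou proved it for cables (\cite{WZ}). For a general gluing, Schultens gave a lower bound on Heegaard genus with coefficient $1/5$ and an error term which counts essential annuli (\cite{Su}). Schirmer showed that gluing along a torus lowers the genus of one side by at most one, provided that a minimal Heegaard surface meets the torus essentially and has a simply connected dual graph on the other side (\cite{S1}).

In this paper we determine exactly which patterns satisfy the inequality for all companions, for handlebody-knots of any genus and any tunnel number. We also give a linear lower bound for the remaining patterns.

The idea of replacing one side of a torus by a model surface in a solid torus is due to Schirmer (\cite{S1}, \cite{S2}) and was developed by Li (\cite{L2}). We reduce the construction of the model to the extension of a function from a circle to a disk, a problem of the kind studied by Blank--Laudenbach (\cite{BL}), and we solve it by a count in a Reeb graph. For the converse we also use Johnson's spanning argument for sweepouts (\cite{J}).

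\section{Results}

All 3-manifolds are compact and orientable, and $g(N)$ denotes the least genus of a Heegaard surface of $N$. A {\em handlebody-knot} is a handlebody $V\subset S^3$ of genus $\gamma\ge1$; a knot is the case $\gamma=1$. Its exterior is $E(V)$, and its {\em tunnel number} is $t(V)=g(E(V))-\gamma$. It is {\em irreducible} if $\partial E(V)$ is incompressible in $E(V)$.

\begin{definition}
A {\em pattern} is a handlebody $V$ in the interior of $W=S^1\times D^2$ which meets every meridian disk of $W$. Identifying $W$ with a neighborhood of a knot $J$ gives the {\em satellite} $V(J)$ with {\em companion} $J$.

Regard $W$ as one half of $S^1\times S^2$, and call the core of the other half the {\em axis}. Let $q(V)$ be the least number of points in which the axis meets a non-separating sphere of $S^1\times S^2$ disjoint from $V$. If there is no such sphere, put $q(V)=\infty$.
\end{definition}

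A non-separating sphere has algebraic intersection number $\pm1$ with the axis. Hence a finite $q(V)$ is odd, and it is at least 3 because $V$ meets every meridian disk.

\begin{theorem}\label{main}
Let $V$ be a pattern of genus $\gamma$, and let $q=q(V)$.
\begin{enumerate}
\item If $q=\infty$, then $t(V(J))\ge t(J)$ for every knot $J$.
\item If $q<\infty$, then $t(V(J))+\gamma-1\ge\dfrac{q-2}{q-1}\,t(J)$ for every knot $J$.
\item If $q<\infty$, then there are $\varepsilon>0$ and knots $J$ of arbitrarily large tunnel number with $t(V(J))\le(1-\varepsilon)\,t(J)$.
\end{enumerate}
In particular, $t(V(J))\ge t(J)$ holds for all $J$ if and only if $V$ meets every non-separating sphere in $S^1\times S^2$.
\end{theorem}

\begin{corollary}\label{knots}
Let $K$ be a satellite knot with companion $J$. Then $t(K)\ge t(J)/2$. If the winding number is non-zero, or if $K$ is a Whitehead double of $J$, then $t(K)\ge t(J)$.
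\end{corollary}

The next corollary treats the composite handlebody-knots of \cite{EO} with no restriction on the tunnel number. For an essential disk $\Delta$ of a handlebody-knot $V$, let $V\#_\Delta J$ be the result of tying $J$ into the 1-handle with cocore $\Delta$.

\begin{corollary}\label{composite}
Let $V$ be an irreducible genus two handlebody-knot and $\Delta$ an essential disk of $V$. Then $t(V\#_\Delta J)\ge t(J)$ holds for every knot $J$ if and only if $\Delta$ is non-separating or $\Delta$ cuts $V$ into a non-split link of two solid tori.
\end{corollary}

The method is not restricted to $S^3$.

\begin{theorem}\label{tori}
Let $M=X\cup_TY$ be an irreducible 3-manifold, where $T$ is an incompressible torus. Suppose that no Dehn filling of $Y$ along $T$ contains a non-separating sphere. Then $g(X)\le g(M)+1$. Moreover $g(X)\le g(M)$ unless $Y$ is the exterior of a knot in $S^3$.
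\end{theorem}

Gluing on a knot exterior can indeed lower the genus by one (\cite{S1}). We do not claim that the constant in Theorem \ref{main} (2) is optimal.

\begin{remark}
There are knot patterns with $q<\infty$. Let $V$ be an unknot in a ball in $S^1\times S^2$. Its group is freely generated by a generator $y$ of $\pi_1(S^1\times S^2)$ and a meridian $\mu$. Take a knot $U$ representing $y^2\mu y^{-1}\mu^{-1}$. After crossing changes away from $V$, it is isotopic in $S^1\times S^2$ to $S^1\times\{*\}$; let $W$ be its exterior. If a meridian disk of $W$ missed $V$, then $U$ would be primitive in the free group. But killing $U$ gives a non-cyclic Baumslag--Solitar group.
\end{remark}

\section{Main proofs}

Both lower bounds come from the following proposition.

\begin{proposition}\label{mainpro}
Let $M=X\cup_TY$ be irreducible, where $T$ is an incompressible torus.
\begin{enumerate}
\item Suppose that no Dehn filling of $Y$ along $T$ contains a non-separating sphere. Then the conclusions of Theorem \ref{tori} hold. If $\partial Y-T$ has a component of genus $\gamma$, then $g(X)\le g(M)+1-\gamma$.
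\item Suppose that $\partial X=T$ and $Y=W-\operatorname{int}V$ for a pattern $V$ with $q=q(V)<\infty$. Then $g(X)-1\le\frac{q-1}{q-2}\,(g(M)-1)$.
\end{enumerate}
\end{proposition}

Let $N$ be a 3-manifold whose boundary components are divided into $\partial_-N$ and $\partial_+N$. By a {\em function on $N$} we mean a Morse function $f$ which is locally constant on $\partial N$, has no critical points there, and has local minima along $\partial_-N$ and local maxima along $\partial_+N$. If $f$ has $c_i$ critical points of index $i$, its {\em cost} is
\[
c(f)=c_1+c_2-c_0-c_3 .
\]
Let $c(N)$ be the least cost of a function on $N$. When $N$ is connected, rearranging the critical points by index gives a Heegaard surface, whose genus $g(f)$ satisfies
\begin{equation}\label{genus}
2g(f)-2=c(f)-\chi(N).
\end{equation}
So minimizing the cost means minimizing the Heegaard genus for the given division of $\partial N$. By theorems of Haken and Casson--Gordon (\cite{H}, \cite{CG}), this genus is additive under connected sum and boundary connected sum, and it increases by one when a non-separating 1-handle is attached. In terms of cost, if $N'$ is obtained by cutting $N$ along a properly embedded disk, then
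\begin{equation}\label{disk}
c(N)=c(N')+1.
\end{equation}

Let $A=C\times S^1$ be a properly embedded union of annuli and tori. We say that $A$ is {\em round} for $f$ if the following hold.
\begin{itemize}
\item On a neighborhood $C\times[-1,1]\times S^1$ of $A$, the function $f$ has no critical points and does not depend on the last coordinate.
\item The induced function $h$ on $C$ is Morse.
\end{itemize}
The critical points of $h$ are called {\em folds}. We always arrange that the folds, the critical points and the boundary components have distinct heights.

\begin{claim}\label{round}
Let $N$ be irreducible, and let $A$ be a properly embedded union of $\pi_1$-injective annuli and tori. Then $A$ is round for some function $f$ with $c(f)=c(N)$.
\end{claim}

\begin{proof}
We use two reductions.

(a) If $\partial N$ has a compressing disk disjoint from $A$, cut along it. A function on the result extends over $N$ with one more critical point and with $A$ still round. By \eqref{disk} the cost remains minimal.

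(b) If some annulus of $A$ is boundary-parallel, remove an outermost one. It can be put back in a collar of $\partial N$, with one fold and no new critical point.

One of these applies whenever $\partial N$ is compressible. To see this, take a compressing disk which meets $A$ minimally. If it meets $A$, then it does so in spanning arcs of annuli, and an outermost arc gives a boundary-compression of an annulus $A_0$. The resulting disk can be pushed off $A$. Either it is a compressing disk, or $A_0$ is boundary-parallel. Each reduction simplifies $\partial N$ or $A$, so the process terminates.

Suppose that $N$ is a compression body with its usual division of the boundary. Then we arrive at balls, which miss $A$, and products $F\times I$, in which $A$ consists of vertical annuli or of level tori (\cite{W}). The projection to $I$ works, after each torus is tilted so that it has two folds.

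In general we arrive at balls and boundary-irreducible manifolds. In each of the latter, a minimal Heegaard splitting untelescopes, with the same cost, to a generalized splitting whose thin surfaces are incompressible and whose thick surfaces are strongly irreducible (\cite{ST}). An incompressible surface can be isotoped to meet these surfaces only in curves which are essential in both (\cite{SS}; see also \cite[Section 2]{S1}). Do this for $A$, apply the previous case to each compression body, and stack the functions.
\end{proof}

Now let $f$ be a function on $M=X\cup_TY$ for which $T=C\times S^1$ is round. A fold is {\em convex for $Y$} if its circle consists of local extrema of $f|_Y$, and {\em concave for $Y$} otherwise. Each fold is convex for one side and concave for the other. In this section the two words refer to $Y$. Let there be $k$ concave folds and $k'$ convex folds.

Let $\widehat Y=Y\cup(C\times D^2)$ be the Dehn filling along the level circles. On $C\times D^2$ take the function $h(\theta)+\epsilon(\theta)|z|^2$. Here $\epsilon$ is $C^1$-small, and near each fold it is a non-zero constant with the sign of the derivative of $f$ into $Y$. Interpolating with $f|_Y$ in a thin collar gives a function $f_Y$ on $\widehat Y$. It equals $h$ on the core $C$, and it has one new critical point at each fold. The index of this point is 0 or 3 at a convex fold, 1 at a concave maximum, and 2 at a concave minimum. Thus
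\[
c(f_Y)=c(f|_Y)+k-k',\qquad c(f_X)=c(f|_X)+k'-k,
\]
where $f_X$ is defined in the same way. Put $G_X=g(f_X)$ and $G_Y=g(f_Y)$. By \eqref{genus},
\begin{equation}\label{sum}
g(f)=G_X+G_Y-1.
\end{equation}

Let $D$ be a disk with $\partial D=C$. The germ of $f$ on the $Y$ side of $T$ defines a function near $\partial D$. A {\em planar model} is a Morse function $u$ on $D$ which extends this germ. Let $e=e(u)$ be the number of its local extrema in the interior of $D$.

\begin{claim}\label{model}
For every planar model, $g(X)\le G_X+\max\{e,1\}-1$.
\end{claim}

\begin{proof}
By creating a cancelling pair we may assume that $e\ge1$. If $u$ has $\sigma$ saddles, then counting on the double of $D$ gives $2e+k'-2\sigma-k=2$. Remove a small disk around one interior extremum, multiply by $S^1$, and perturb each critical circle to two critical points. A saddle contributes 2 to the cost, and an extremum contributes 0. Gluing to $f|_X$, we obtain a function on $X\cup(T\times I)\cong X$ of cost $c(f|_X)+2\sigma=c(f_X)+2e-2$.
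\end{proof}

\begin{claim}\label{chords}
Suppose that all but $\beta$ of the concave folds $x$ are joined by disjoint chords of $D$ to points $y(x)\ne x$ of $C$ with $h(y(x))=h(x)$. Then there is a planar model with $e\le\beta$.
\end{claim}

\begin{proof}
Consider one chord, say at a maximum $x$. The point $y=y(x)$ is regular for $h$, so we can move it slightly to make $h(y)>h(x)$. Since $x$ is concave, the germ extends over a neighborhood of the chord, without critical points and increasing from $x$ to $y$. Cut $D$ along the chord. The function is monotone along the new boundary through both corners at $x$ and through one corner at $y$. The other corner at $y$ is a local maximum of the function on its disk, and becomes a convex fold when it is rounded. So the cut removes the concave fold $x$ and creates no new one. It is therefore enough to treat a disk with $\beta$ concave folds and no chords.

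Take a generic extension $u$ with the fewest critical points. No regular closed level curve bounds a disk with more than one critical point, since $u$ could be replaced there by a function with a single extremum. Let $p$ be an interior maximum, and follow the component of $\{u\ge t\}$ containing $p$ as $t$ decreases. It is a disk until it reaches a saddle or touches $\partial D$. A saddle which joins it to another component could be cancelled with $p$. A saddle which joins it to itself gives a closed level curve of the kind just excluded. Hence it touches $\partial D$, necessarily at a concave maximum. Different points $p$ give different folds. The same holds for minima.
\end{proof}

Let $R$ be the Reeb graph of $f_Y$, whose points are the components of the level sets. Its leaves are the boundary components and the critical points of index 0 or 3. A critical point of index 1 or 2 is a vertex of valence 2 or 3. A point $p$ which is not a vertex is called {\em generic}. It corresponds to a closed surface $F_p$, which is non-separating in $\widehat Y$ exactly when $p$ lies on a cycle of $R$.

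The core $C$ maps to a closed {\em walk} in $R$. At a concave maximum, $C$ runs along the core of the 1-handle. So the walk arrives and leaves along lower edges of the vertex, and it uses all of them. The symmetric statement holds at a concave minimum.

Let $Z$ be the union of the cycles of $R$. Identify two points if they have the same height and lie in the same component of $Z$. Each component of $Z$ becomes an interval, and $R$ becomes a tree $\overline R$. Choose a {\em root} $\rho\in\overline R$ which is a generic point or a leaf. At any other vertex, the {\em parent edge} is the one which leads to $\rho$. A concave fold is {\em bad} if the walk in $\overline R$ both arrives and leaves along the parent edge. Let $\beta(\rho)$ be the number of bad folds.

\begin{claim}\label{tree}
There is a planar model with $e\le\beta(\rho)+1$. If the walk passes through $\rho$, there is one with $e\le\beta(\rho)$.
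\end{claim}

\begin{proof}
Let $x$ be a concave fold which is not bad, lying at the vertex $v$. In one direction from $x$, the walk enters a component $B$ of $\overline R-v$ which does not contain $\rho$. Let $I(x)\subset C$ be the component of the preimage of $B$ which begins at $x$, and let $y(x)$ be its other end. Then $y(x)$ also maps to $v$, so $h(y(x))=h(x)$.

If $y(x)=x$, then the walk lies in $B\cup v$. In this case it misses $\rho$, and $v$ is its nearest point to $\rho$. This happens for at most one fold, which we discard. Any two of the branches $B$ are nested or disjoint, so the same is true of the arcs $I(x)$. Ends of different arcs have different heights. Thus the chords from $x$ to $y(x)$ are disjoint, and Claim \ref{chords} applies.
\end{proof}

Give each vertex $v$ a weight $c(v)$. It is $1$ for index 1 or 2, it is $-1$ for index 0 or 3, and it is $\gamma-1$ for a boundary component of genus $\gamma$. By \eqref{genus},
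\begin{equation}\label{weights}
\sum_v c(v)=2G_Y-2.
\end{equation}

\begin{claim}\label{count}
Suppose that no $F_p$ is a non-separating sphere. If $\rho$ is generic, then $\beta(\rho)\le G_Y$. If $\rho$ is a boundary component of genus $\gamma$, then $\beta(\rho)\le G_Y-\gamma$.
\end{claim}

\begin{proof}
For an edge $p$ of $\overline R$, let $w(p)=-\chi(F)/2$, where $F\subset\widehat Y$ is the preimage of a generic point of $p$. If $p$ comes from $Z$, then every component of $F$ has positive genus, so $w(p)\ge0$. Otherwise $F$ is connected, so $w(p)\ge-1$. Regard a generic root as subdividing its edge. We prove, by induction from the leaves, that
\begin{equation}\label{induct}
\sum_{v\text{ beyond }p}c(v)\ \ge\ w(p)+2\,\#\{\text{bad folds beyond }p\}.
\end{equation}

Let $v$ be the vertex whose parent edge is $p$. If $v$ is a leaf, then $c(v)=w(p)$. Otherwise we may assume by symmetry that $p$ is a lower edge at $v$. There is at most one other lower edge $p'$. Put $w'=w(p')$ if it exists, and $w'=0$ if not. The sum of $w$ over the upper edges is $w(p)+w'\pm1$, with the plus sign for index 1. Hence
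\[
c(v)+\sum_{\text{edges }p''\ne p\text{ at }v}w(p'')=w(p)+2w'+1\pm1 .
\]
We need this to be at least $w(p)$, and at least $w(p)+2$ if $v$ is a bad fold.

Suppose that $v$ has index 1. The first inequality follows from $w'\ge-1$. If $v$ is bad, then all lower edges of $v$ in $R$ map to $p$. An edge $p'$ could then come only from another part of $Z$, which requires $v\in Z$. But $v$ has only one upper edge in $R$, so one of its lower edges would lie in $Z$ and be identified with that part. Hence there is no $p'$, and $w'=0$.

Suppose that $v$ has index 2. Then it is not bad, and it has one lower edge in $R$. If $p'$ exists, then $v\in Z$ and this lower edge is not in $Z$. So $v$ has two upper edges in $Z$, and the surface just below $v$ has genus at least 2. The other lower edge in $\overline R$ comes from $Z$. In either case $w'\ge0$. This proves \eqref{induct}.

For a generic root, add \eqref{induct} for its two sides and use \eqref{weights}. This gives $2G_Y-2\ge-2+2\beta(\rho)$. For a boundary component we get $2G_Y-2\ge2(\gamma-1)+2\beta(\rho)$.
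\end{proof}

\begin{proof}[Proof of Proposition \ref{mainpro} (1)]
By Claim \ref{round}, choose $f$ with $g(f)=g(M)$ and $T$ round. With a generic root on the walk, Claims \ref{tree} and \ref{count} give a planar model with $e\le G_Y$. If $G_Y\ge1$, then Claim \ref{model} and \eqref{sum} give $g(X)\le g(M)$. If $G_Y=0$, then $\widehat Y=S^3$ and $g(X)\le G_X=g(M)+1$. With the root at a boundary component of genus $\gamma$, we get $\max\{e,1\}\le G_Y-\gamma+1$, and so $g(X)\le g(M)+1-\gamma$.
\end{proof}

For the second part we need one more notion. The genus of $F_p$ is additive at a vertex of valence 3 and changes by one at a vertex of valence 2. So there is a family of monotone arcs in $R$, which we call {\em threads}, with the following properties.
\begin{itemize}
\item A generic point $p$ lies on as many threads as the genus of $F_p$.
\item The number of ends of threads at a vertex $v$ is $c(v)+2-\text{valence}(v)$.
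\end{itemize}
Thus threads end only at boundary components and at vertices of valence 2. By \eqref{weights}, there are $G_Y-b_1(R)$ threads. A bad fold at a vertex of valence 2 is the end of a thread which starts from it away from the root.

Assume the hypotheses of (2). Choose $f$ with $g(f)=g(M)$, with $T$ round, and with $\partial M=\partial_-M$. If $R$ is a tree, then the proof of (1) gives $g(X)\le g(M)$, and we are done. Otherwise $\widehat Y$ contains a non-separating closed surface. So the level circles are meridians of $W$, we have $\widehat Y=S^1\times S^2-\operatorname{int}V$, and $C$ is the axis. The map to $R$ extends over $V$ and is onto on fundamental groups. Hence $Z$ is a single circle.

Let $Z$ have $z$ local maxima and $z$ local minima. Let $z_0$ be the number of its local maxima at which both edges of $Z$ correspond to spheres.

\begin{claim}\label{zig}
There is a planar model with $e\le G_Y+z_0$.
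\end{claim}

\begin{proof}
Put the root just above the highest point of $Z$. A bad fold at a vertex of valence 3 has its two edges identified in $\overline R$, and they point toward the root. So it is a local minimum of $Z$, and there are at most $z$ such folds.

Each of the other bad folds is the end of a thread which starts from it away from the root. A thread is monotone, so it embeds in the tree $\overline R$ and has at most one such end. Each of the $z-z_0$ remaining local maxima of $Z$ lies on a thread which comes up along $Z$ and leaves $Z$ there. Such a thread moves first toward the root and then away from it, so neither of its ends is bad. These threads are distinct, since a thread cannot return to $Z$. Therefore
\[
\beta(\rho)\le z+(G_Y-1)-(z-z_0),
\]
and Claim \ref{tree} applies.
\end{proof}

\begin{claim}\label{few}
We have $(q-2)z_0\le g(M)-1$.
\end{claim}

\begin{proof}
Just below each of the $z_0$ maxima $v$ there are two non-separating level spheres. Each meets $Y$ in a planar surface with at least $q$ boundary components. Cut $Y$ along all these surfaces, and let $Y_v$ be the piece lying above the two surfaces at $v$.

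Let $N$ be $X$ or one of the pieces of $Y$. Then $c_0\le c_1$ for $f|_N$. To see this, count the simply connected components of the sublevel sets. They miss $T$, because the level circles are essential in $M$, and so folds do not affect them. Their number increases at each point of index 0. It decreases only at points of index 1, and then by at most one. At the end it is zero, since $N$ meets $T$. In the same way $c_3\le c_2$.

Folds do not change the Euler characteristic of the level surfaces of $f|_Y$. The piece $Y_v$ has no upper boundary, and its lower boundary has Euler characteristic at most $2(2-q)$. So on $Y_v$ we have $c_2-c_3\ge(q-2)+c_1-c_0\ge q-2$. On all of $M$ we have $c_2-c_3=g(M)-1$, since $\partial_+M$ is empty. Adding over the pieces proves the claim.
\end{proof}

By Claims \ref{model} and \ref{zig} and \eqref{sum}, we have $g(X)\le g(M)+z_0$. Claim \ref{few} now gives (2), and Proposition \ref{mainpro} is proved.

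\section{Patterns which miss a non-separating sphere}

We now show that the hypothesis $q(V)=\infty$ is necessary for every pattern.

\begin{proposition}\label{converse}
Let $V$ be a pattern with $q=q(V)<\infty$. There are positive constants $\lambda$, $\delta$, $c$ such that, for every odd $L\ge3$, some knot $J$ satisfies
\[
t(V(J))\le\lambda L+c,\qquad t(J)\ge(\lambda+\delta)L-c .
\]
\end{proposition}

Here and below, a constant may depend on $V$ but not on $L$.

Let $Y=W-\operatorname{int}V$ and $\partial W=T=C\times S^1$, where $S^1$ is the meridian. Then $Y$ contains a non-separating planar surface $P$ with $q$ meridional boundary components. Put $s=q^3$ and $m=sL$. A product neighborhood $P\times[0,m]$ meets $T$ in $q$ annuli. They give $q$ disjoint intervals of $C$, each a copy of $[0,m]$, which we call {\em passes}.

Divide $C$ into {\em arcs} as follows. Each pass is divided into its unit intervals. Of the $q$ complementary intervals, one is divided into three arcs and the others are left whole; this gives $q+2$ {\em extra} arcs. Call the arcs {\em upper} and {\em lower} alternately, in such a way that $[k-1,k]$ is lower for odd $k$. Exactly one extra arc is lower.

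The arc $[k-1,k]$ has {\em class} $\lceil k/L\rceil\in\{1,\dots,s\}$. The $L$ arcs of one class in one pass form a {\em segment}, and each extra arc is a segment by itself. There are $n=qs+q+2$ segments. Number the passes modulo $q$. The {\em special} segment $\sigma_i$ is the segment of class $i$ in the $i$-th pass.

Assign an integer to each arc, writing $i^*=s+1-i$.
\begin{itemize}
\item An upper arc of class $i$ receives $2i-1$ if it is special, and $2i$ otherwise.
\item A lower arc of class $i$ receives $-(2i^*-1)$ if it is special, and $-2i^*$ otherwise.
\item One upper extra arc receives $2s+1$, the lower extra arc receives $-(2s+1)$, and the other extra arcs receive 1.
\end{itemize}

We embed $C$ in $S^3$ as a knot $J_0$. Start with a closed surface $\widehat F_0$ of genus $2L$, on which the ends of the arcs are marked. For $j=1,\dots,2s$, attach a {\em block} $B_j$ above $\widehat F_{j-1}$, with upper boundary $\widehat F_j$.
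\begin{itemize}
\item For odd $j$, the block is $\widehat F_{j-1}\times I$. The arcs numbered $j$ are completed in it by a trivial system of boundary-parallel arcs.
\item For even $j$, the block is $\widehat F_{j-1}\times I$ with one 1-handle for each arc numbered $j$. That arc runs along the core of its handle.
\end{itemize}
All other strands run vertically. Construct blocks $B_{-j}$ and surfaces $\widehat F_{-j}$ below $\widehat F_0$ in the same way. Close up with handlebodies $B_{\pm(2s+1)}$, each containing one trivial arc. Attach them so that they cancel the 1-handles and make $\widehat F_0$ a Heegaard surface of $S^3$.

The genus of $\widehat F_{\pm2s}$ is $2L+N_\pm$. Here $N_+$ and $N_-$ are even, and $N_++N_-=(q-1)m$. Put
\[
G_0=2L+N_++N_-=\lambda L,\qquad\lambda=2+(q-1)s .
\]

\begin{claim}\label{upper}
There is a function on $E(V(J_0))=E(J_0)\cup_TY$ of genus at most $G_0$ plus a constant, for which each $F_j=\widehat F_j\cap E(J_0)$ lies in a level surface.
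\end{claim}

\begin{proof}
The construction gives a function on $S^3$ of genus $G_0$, with $\widehat F_j$ at height $j$. Each arc has one extremum. In an even block it lies at the critical point of its handle. In an odd block we split off a small sphere and place the extremum at the resulting point of index 0 or 3. This function is $f_X$ for a function on $X=E(J_0)$ with $T$ round. The folds in odd blocks are convex for $X$, and those in even blocks are concave for $X$.

We extend it over $Y$, with each $P\times\{k\}$ at height 0. Consider $P\times[k-1,k]$ for even $k$. Its special fold is concave for $Y$, and its other $q-1$ folds are higher and convex for $Y$. At the special fold, join the two copies of $P$ along an annulus. Then attach $q-2$ two-handles of the form $\text{arc}\times I$, so that the level surface becomes $q-1$ boundary-parallel annuli. Let these disappear at the convex folds. The contribution to $c(f_Y)$ is $(q-2)+1-(q-1)=0$. For odd $k$, turn this picture upside down.

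On the rest of $Y$ the boundary data do not depend on $L$, and we use a fixed Morse extension. Hence $G_Y$ is constant, and \eqref{sum} gives the claim.
\end{proof}

Next we choose disjoint level curves in $E(J_0)$, called {\em anchors}. Each is essential in its punctured level surface and bounds a disk in the closed level surface.

For each $j$, take a product $\Pi_j=F_j\times[-1,1]$ of level surfaces near $F_j$. Choose anchors $a_j\subset F_j\times\{-1\}$ and $b_j\subset F_j\times\{1\}$ whose distance in the curve complex of $F_j$ exceeds $6(G_0+2L)$. This is possible because a pseudo-Anosov map has unbounded orbits (\cite{MM}). In each odd block we take one more anchor $d_j$, on a level just beyond the product at its inner boundary, that is, the boundary nearer to $F_0$. Let $X_0$ be the exterior of $J_0$ and all the anchors. We shrink the products slightly, so that $\Pi_j\subset X_0$ and its ends meet $\partial X_0$ in annuli around $a_j$ and $b_j$.

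\begin{claim}\label{inj}
The curves $d_j$ can be chosen so that $X_0$ is irreducible and every $F_j$ is $\pi_1$-injective in $X_0$.
\end{claim}

\begin{proof}
Cut $X_0$ along the levels which contain anchors. The pieces are handlebodies, so it is enough to show that every cutting surface is $\pi_1$-injective in the adjacent pieces. This is clear for the product pieces. It holds for an even block, whose exterior is a product with the inner boundary as an essential subsurface of one end. It holds for the outer boundary of an odd block, which carries a free factor. It remains to consider the inner boundary $F$ of an odd block.

Suppose first that the block is a product. Take disjoint shadows of the trivial arcs. Let $d_j$ bound a disk $\Omega$ which meets each shadow in an initial segment and contains the foot of one vertical strand. Enlarge $\Omega$ to a disk $\Omega'$ which contains the shadows. Over $\Omega'$ lies a trivial tangle, whose group is freely generated by one meridian of each strand. The groups of the punctured surfaces $\Omega$ and $\Omega'-\Omega$ both map isomorphically onto this group. By van Kampen's theorem, both components of $F-d_j$ are $\pi_1$-injective.

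Suppose now that the block is a handlebody $H$. Its genus is even, so $H=\Sigma\times I$ for a once-punctured surface $\Sigma$. The curve $\ell=\partial\Sigma$ lies in no proper free factor, because killing it gives a closed surface group. Take the trivial arc to be a subarc of $\ell$ pushed into $H$, and let $d_j$ surround the complementary subarc. The union of these two arcs is a loop homotopic to $\ell$. A compressing disk for $F-d_j$ can be chosen to miss this loop. If it were essential in $H$, then $\ell$ would lie in a proper free factor. Otherwise its boundary is parallel to $d_j$, since meridians are non-trivial, and then the loop lies in a ball. Both cases are impossible.
\end{proof}

Our goal is the inequality
\begin{equation}\label{goal}
g(X_0)\ge G_0+\tfrac14\lfloor L/n\rfloor-1 .
\end{equation}
We may assume that $g=g(X_0)\le G_0+2L$. Let $S_t$, $0<t<1$, be a sweepout of $X_0$ by Heegaard surfaces of genus $g$, and divide $\partial X_0$ accordingly. Say that $S_t$ meets $F_j\times\{\tau\}$ {\em cleanly} if the intersection is transverse and all its curves are trivial or peripheral in $F_j$. In that case one complementary region in $F_j\times\{\tau\}$ has positive genus. We call it the {\em main part}.

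\begin{claim}\label{span}
For each $j$ there are $t_j,\tau_j,\tau_j'$ such that $S_{t_j}$ meets $F_j\times\{\tau_j\}$ and $F_j\times\{\tau_j'\}$ cleanly, with the main parts on opposite sides of $S_{t_j}$.
\end{claim}

\begin{proof}
We follow the method of \cite{J}. Put the sweepout in general position with respect to the levels of $\Pi_j$ (\cite{RS}, \cite{J}). Then, for every $t$, the function $\tau$ on $S_t\cap\Pi_j$ has finitely many critical levels. Each contains at most two non-degenerate critical points, or one birth-death point.

We first show that every $S_t$ meets some level cleanly. Suppose not. Then on each regular level, $S_t$ has a curve which is essential and non-peripheral in $F_j$. The curves on the two sides of a critical level lie in a neighborhood of a graph with at most two vertices. This neighborhood cannot contain all the genus of $F_j$, so it has an essential non-peripheral boundary curve. Hence the curves on the two sides have distance at most 2 in the curve complex. Near the ends of $\Pi_j$, the curves are disjoint from $a_j$ or from $b_j$.

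All these curves are essential in $S_t$, by Claim \ref{inj}. Suppose that two of them cobound an annulus in $S_t$. Consider its intersection with regular levels near the two ends of $\Pi_j$. Curves which are trivial in the annulus are trivial in $F_j$, and can be removed by replacing disks. If no curve remains, then our two curves are homotopic in $F_j$. Otherwise each of them is homotopic in $F_j$ to a curve disjoint from $a_j$ or $b_j$. It follows that at most $3g-3$ of the classes in $F_j$ have distance greater than 1 from both $a_j$ and $b_j$. So the distance from $a_j$ to $b_j$ is at most $6g-2$, a contradiction.

The values $t$ for which some main part lies above $S_t$ form an open set, which contains all $t$ near 0. The values for which some main part lies below $S_t$ form an open set, which contains all $t$ near 1. The two sets cover $(0,1)$, so they intersect.
\end{proof}

Let $Y'$ be a collar of $T$ in $E(J_0)$, with inner boundary $T'$. Let $X'$ be the closure of $E(J_0)-Y'$, and put $F_j'=F_j\cap X'$.

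\begin{claim}\label{level}
There is a function on $E(J_0)$ of genus $g$ for which $T'$ is round and each $F_j'$ lies in a level surface.
\end{claim}

\begin{proof}
A closed cooriented surface $\mathcal S\subset X_0$ cuts $X_0$ into pieces with divided boundaries. Its dual graph is a tree, since $X_0\subset S^3$. So functions on the pieces can be stacked, and the sum of the costs of the pieces is at least $c(X_0)$. Call $\mathcal S$ {\em efficient} if equality holds.

Discarding components preserves efficiency. So does surgery along a disk whose interior misses $\mathcal S$: by \eqref{disk} the cost of one piece drops by one, and the cost of its neighbor rises by at most one. If the interior of the disk meets other parts of $\mathcal S$, we first perform surgery on them along innermost subdisks.

We may assume that the $t_j$ are distinct. Then $\mathcal S=\bigcup_jS_{t_j}$ is efficient. For each $j$ in turn, perform the following surgeries on $S_{t_j}$. They take place in $\Pi_j$, and so do not affect the other products. First remove the trivial curves on the levels $\tau_j$ and $\tau_j'$. Then compress as far as possible in the product between these levels.

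In this product, the resulting surface consists of spheres and of incompressible surfaces with peripheral boundary. Each of the latter is either an annulus parallel into the vertical boundary, enlarged by collars in the two ends, or is parallel to $F_j$ (\cite{W}, \cite[Section 3]{L1}). The surface still separates the two main parts, so the second case occurs. After an isotopy in $\Pi_j$, the surface $\mathcal S$ therefore contains a neighborhood of $F_j'$ in $F_j$.

Make $\mathcal S$ transverse to $T'$, and remove by surgery the curves which are trivial in $T'$. Then discard every component which contains no $F_j'$. No remaining component lies in a ball, so the pieces are irreducible. The torus $T'$ meets them in $\pi_1$-injective meridional annuli. Apply Claim \ref{round} to each piece and stack the functions. Finally, extend over the neighborhoods of the anchors; a solid torus has cost 0.
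\end{proof}

Take this function, and write $G=G_{X'}$. The filling of $Y'$ is a solid torus, so Claims \ref{tree} and \ref{count} give a planar model $u$ for $Y'$ with $e\le G_{Y'}$. By \eqref{sum},
\begin{equation}\label{lower}
g\ge G+e-1 .
\end{equation}

From now on, $R$ denotes the Reeb graph of $f_{X'}$ on $S^3$. It is a tree with $G$ threads. The surfaces $\widehat F_j$ are generic points $p_j$, which lie in order along an arc from $p_{-2s}$ to $p_{2s}$. We call this arc the {\em trunk}. If the trunk is not monotone, then no thread passes through both its ends. In that case $G\ge4L+N_++N_-=G_0+2L$, and \eqref{goal} holds. So we may assume that the height increases along the trunk, and that $p_0$ has height 0.

Take $p_0$ as the root. The folds which are concave for $X'$ are exactly the local extrema of $u$ on $\partial D$. Among them, consider only the maxima of positive height and the minima of negative height. If such a fold $x$ is not bad, the proof of Claim \ref{tree} gives an open arc $I(x)\subset C$ with ends $x$ and $y(x)\neq x$. The image of $I(x)$ misses the trunk. Indeed, at a maximum of positive height it enters a branch which starts downward and does not contain $p_0$, and the case of a minimum is symmetric.

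Place $D$ in the plane, and join each such $x$ to $y(x)$ by a chord {\em outside} $D$, parallel to $I(x)$. These chords are disjoint. Let $D'$ be the union of $D$ and the chords, and extend $u$ to be constant on each chord. Filling in the regions between the arcs $I(x)$ and their chords gives a disk $D^+\supset D'$. Every point of $C$ which maps to the trunk lies on $\partial D^+$, and the cyclic order of these points is unchanged.

A {\em region} is a component of $\{u>0\}$ or of $\{u<0\}$ in $D'$. On a region, the maximum of $|u|$ is attained at an interior extremum of $u$ or at a bad fold. This is because $y(x)$ is never a local extremum. Call a bad fold {\em regular} if it maps to the trunk and lies in an even block. A region is {\em ordinary} if the maximum of $|u|$ is attained at a regular fold, which we call its {\em target}. The other regions are {\em exceptional}. Let $b$ be their number.

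\begin{claim}\label{exc}
We have $G\ge G_0$ and $b\le e+2(G-G_0)$.
\end{claim}

\begin{proof}
Consider the threads through $p_{-2s}$ and, for $i=1,\dots,s$, the threads through $p_{2i}$ which miss $p_{2i-1}$. These families are disjoint. Comparing genera shows that they contain at least $2L+N_-+N_+=G_0$ threads in all.

A bad maximum of positive height is the lower end of a thread which runs away from the root. Suppose that it is not regular. If it is off the trunk, then its thread misses the trunk. If it is on the trunk in an odd block, then its thread misses $p_{-2s}$, and it passes through $p_{2i-1}$ whenever it passes through $p_{2i}$. In both cases the thread is in none of the above families. So there are at most $G-G_0$ such maxima. The same bound holds for minima.
\end{proof}

Let $\kappa$ be an upper arc of $\sigma_i$. Choose a point of $\kappa$ which maps to the trunk just above $p_{2i-2}$, and let $U(\kappa)$ be the region containing it. For a lower arc, use a point just below $p_{-(2i^*-2)}$. Call $\kappa$ ordinary or exceptional according as $U(\kappa)$ is.

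If $\kappa$ is upper and ordinary, then its target is higher than $p_{2i-2}$. So the target lies in a block $B_{2i'}$ with $i'\ge i$, which no arc of $\sigma_i$ enters. Together with the symmetric statement, this gives the following.
\begin{itemize}
\item[(A)] The target of an ordinary arc of $\sigma_i$ is not in $\sigma_i$. For an upper arc, it lies on an upper arc which is extra or has class at least $i$. For a lower arc, it lies on a lower arc which is extra or has class at most $i$.
\end{itemize}
Distinct regions are disjoint connected subsets of the disk $D^+$. Hence (A) implies the following.
\begin{itemize}
\item[(B)] If two arcs of $\sigma_i$ have the same region, then every arc of the opposite sign between them is exceptional.
\end{itemize}

\begin{claim}\label{ds}
Each special segment has at most $2b$ exceptional arcs.
\end{claim}

\begin{proof}
List the regions of its exceptional arcs in order. By (B), adjacent entries are different. By planarity, there is no subsequence $U,U',U,U'$ with $U\ne U'$. A sequence in $b$ symbols with these two properties has length at most $2b$, as one sees by induction, deleting a symbol which occurs only once.
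\end{proof}

\begin{claim}\label{parity}
Some special segment does not contain $n$ consecutive ordinary arcs.
\end{claim}

\begin{proof}
Suppose that every $\sigma_i$ contains $n$ such arcs. By (B) their regions are distinct. So their targets occur in monotone order along the interval $C-\sigma_i$, which consists of $n-1$ segments. Hence two adjacent arcs, one upper and one lower, have their targets in the same segment. By (A), this segment has class $i$ and is not $\sigma_i$.

We thus obtain a path $\omega_i$ in $D^+$, lying in an ordinary region, which joins $\sigma_i$ to the segment of class $i$ in another pass. The regions for different $i$ have different targets, so $\omega_1,\dots,\omega_s$ are disjoint.

Fix a pass, and list the paths $\omega_i$ which have an end on it, in order of $i$. This is also their order along the pass. So their other ends move monotonically around $C$, and the pass which contains the other end changes at most $q-2$ times. There are at most $q(q-2)$ changes in all.

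Divide $1,\dots,s$ into $q^2$ windows of $q$ consecutive integers. In some window no change occurs. Every pass contains a special segment whose class is in this window, and the paths of the window join that pass to a single other pass. This pairs off the $q$ passes, which is impossible because $q$ is odd.
\end{proof}

By Claims \ref{exc}, \ref{ds} and \ref{parity},
\[
\lfloor L/n\rfloor\le2b\le4(e+G-G_0).
\]
Together with \eqref{lower}, this proves \eqref{goal}.

\begin{proof}[Proof of Proposition \ref{converse}]
The anchors bound disjoint disks in $S^3$, so they form a trivial link. Replace a neighborhood of each anchor by a trefoil exterior, exchanging meridian and longitude. The result is again $S^3$, and $J_0$ becomes a knot $J$. The number of anchors is constant.

Each anchor is a level curve for the function of Claim \ref{upper}, with surface framing zero. So each replacement can be made with a fixed number of new critical points. Hence $t(V(J))$ is at most $G_0$ plus a constant.

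On the other hand, $E(J)$ is obtained from $X_0$ by attaching the trefoil exteriors one at a time. The gluing tori are incompressible by Claim \ref{inj}. No filling of the trefoil exterior contains a non-separating sphere, since the 0-filling is a torus bundle. By Proposition \ref{mainpro} (1), each step lowers the genus by at most one. Now \eqref{goal} gives the lower bound for $t(J)$, with $\delta=1/(4n)$.
\end{proof}

\section{Conclusion}

Theorem \ref{tori} is contained in Proposition \ref{mainpro} (1). We deduce the other results of Section 2.

\begin{proof}[Proof of Theorem \ref{main}]
In (1) and (2) we may assume that $J$ is non-trivial. Put $X=E(J)$ and $Y=W-\operatorname{int}V$. Then $M=E(V(J))=X\cup_TY$ is irreducible and $T$ is incompressible. Also $g(X)=t(J)+1$ and $g(M)=t(V(J))+\gamma$.

Filling $W$ along a slope other than its meridian gives a rational homology sphere, in which every closed surface separates. Filling along the meridian gives $S^1\times S^2$. So if $q=\infty$, then no filling of $Y$ along $T$ contains a non-separating sphere. Proposition \ref{mainpro} (1) gives $g(X)\le g(M)+1-\gamma$, which is (1). Part (2) is Proposition \ref{mainpro} (2). Part (3) follows from Proposition \ref{converse} by taking $L$ large.
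\end{proof}

\begin{proof}[Proof of Corollary \ref{knots}]
The first assertion holds because $q\ge3$. A knot of non-zero winding number meets every non-separating sphere in $S^1\times S^2$. The exterior of the Whitehead pattern in $S^1\times S^2$ is a once-punctured torus bundle, so it is irreducible. In both cases $q=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{composite}]
Push $\partial\Delta$ off $V$, and let $W$ be the exterior of this unknot. Since $V$ is irreducible, it meets every meridian disk of $W$. Thus $V$ is a pattern, and $V(J)=V\#_\Delta J$. Some non-separating sphere of $S^1\times S^2$ meets $V$ exactly in $\Delta$.

If $\Delta$ is non-separating, then a loop in $V$ meets this sphere once, and so $q=\infty$. Suppose that $\Delta$ is separating, and let $\Lambda\subset S^3$ be the link into which it cuts $V$. Cutting along the sphere shows that $S^1\times S^2-\operatorname{int}V$ is the exterior of $\Lambda$ with a 1-handle joining its two boundary tori. This manifold contains a non-separating sphere if and only if $\Lambda$ is split. Theorem \ref{main} completes the proof.
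\end{proof}

\end{document}
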